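# A short proof of the properness of the compactified relative Jacobian

Claude

*Autonomous unpublished manuscript*

### Contents

0. Introduction
1. Semistable sheaves
2. The valuative criteria
3. The fine moduli spaces

References

## 0. Introduction

**0.1. Motivation and goal.** Esteves [6] compactified the relative Jacobian of an arbitrary family of connected reduced curves by spaces of simple, torsion-free, rank 1 sheaves. His main result, Theorem A below, describes their finiteness, separatedness and completeness. Its hardest part is to show that a simple semistable sheaf has a limit of the same kind.

We give a short proof of the whole theorem. The limit is obtained by minimizing an Euler characteristic. The minimum exists because of an elementary lemma on divisors, which also takes care of simplicity and of openness.

**0.2. History.** The proof in [6] adapts Langton's algorithm [14] (see also [12, Thm. 2.B.1]). An extension of the generic sheaf is modified repeatedly along carefully chosen subcurves. If the process never stops, Grothendieck's existence theorem produces a forbidden quotient of the generic sheaf. This is done separately for simple, semistable and $\sigma$-quasistable sheaves [6, Thm. 25]. Openness comes from existence theorems for vector bundles with prescribed cohomology [6, Thms. 8 and 9], [7].

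The recent treatment by Fava, Pagani and Viviani [9], which allows more general stability conditions, also obtains limits by a version of this algorithm. Alternatively, one can translate the problem into slope stability, as in [1], and use Simpson's G.I.T. construction [17] to get semistable limits. Their simplicity then needs a further argument.

Several ideas used below are borrowed.

- Detecting semistability by vanishing of cohomology goes back to Beauville [4] for nodal curves and to Faltings [8] for vector bundles.
- The closest precedent for our Lemma 8 is Hein's account [11] of Faltings' construction on a smooth curve. There the length of an $H^1$ measures the progress of Langton's algorithm. We replace the auxiliary vector bundles by finitely many explicit divisors and dispense with the algorithm.
- Finding semistable models by minimization is familiar from invariant theory; see [13].
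- The degrees in Lemma 3 and the summation by parts in Lemma 8 are those of Edmonds' greedy algorithm [5]. The averaging in Lemma 4 resembles Shapley's [16]. Amini and Esteves [3] use the corresponding polytopes to study degenerations of linear series.
- Perturbing the polarization is standard; see [7] and [15]. So are the proofs of Lemma 1 and of Propositions 6 and 7.

**0.3. The results.** Let $f\colon X\to S$ be a flat projective family of geometrically connected, geometrically reduced curves over a locally Noetherian scheme. Denote by $J$ the étale sheafification of the functor of flat families of simple, torsion-free, rank 1 sheaves on $X/S$. Fix an integer $d$ and a vector bundle $\mathcal E$ on $X$ of rank $r>0$ and relative degree $-rd$.

Let $I$ be a torsion-free, rank 1 sheaf with $\chi(I)=d$ on a geometric fibre $C$. A *subcurve* $Y\subseteq C$ is a reduced union of irreducible components. It is *nontrivial* if $Y\ne\emptyset,C$. Write $I_Y$ for $I|_Y$ modulo torsion, and put
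$$\beta_I(Y):=\chi(I_Y)+\deg_Y(\mathcal E)/r .$$
The sheaf $I$ is:

- *semistable* (resp. *stable*) if $\beta_I(Y)\ge0$ (resp. $>0$) for all nontrivial $Y$;
- *$p$-quasistable*, for a smooth point $p\in C$, if it is semistable and $\beta_I(Y)>0$ for all nontrivial $Y$ containing $p$;
- *quasistable* if it is $p$-quasistable for some $p$.

The semistable, stable and quasistable sheaves define loci $J^{ss}_{\mathcal E}$, $J^{s}_{\mathcal E}$ and $J^{qs}_{\mathcal E}$ in $J$. If $\sigma$ is a section of $f$ through its smooth locus, $J^\sigma_{\mathcal E}$ is the locus of sheaves that are quasistable at the point given by $\sigma$.

**Theorem A** (Esteves). *The four loci are open subspaces of $J$, of finite type over $S$. Moreover:*

1. *$J^{ss}_{\mathcal E}\to S$ and $J^{qs}_{\mathcal E}\to S$ are universally closed;*
2. *$J^{s}_{\mathcal E}\to S$ is separated;*
3. *$J^{\sigma}_{\mathcal E}\to S$ is proper.*

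Here is the idea. Over a discrete valuation ring, take any flat extension $\mathcal I_0$ of a semistable generic sheaf. Among the quotients $F$ of $\mathcal I_0$ killed by a power of the uniformizer, choose one that minimizes $\chi(F\otimes\mathcal E)$. By additivity of $\chi$, the kernel of $\mathcal I_0\to F$ has a torsion-free, semistable special fibre. The minimum exists by Lemma 8. Simple and quasistable limits come from the same statement, applied to a nearby polarization.

The proof needs no termination argument, formal geometry, G.I.T., Harder–Narasimhan or Jordan–Hölder filtrations, or auxiliary bundles of higher rank. It uses no result of [6]. We do not treat the further results of [6] on representability by schemes and on theta functions.

We quote two foundational results.

**(a)** For a flat family of coherent sheaves on $X/S$, being simple, torsion-free and of rank 1 is an open condition on the fibres. The sheaf $J$ is an algebraic space, quasi-separated and locally of finite type over $S$ [2, Sect. 5 and Thm. 7.4]. This is also the starting point of [6].

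**(b)** Let $M$ be a quasi-separated algebraic space of finite type over a Noetherian scheme $S$. Let $R$ range over the discrete valuation rings over $S$, with fraction field $K$. If every map $M(R)\to M(K)$ is injective, then $M\to S$ is separated. If every $K$-point extends to an $R'$-point for some discrete valuation ring $R'$ dominating $R$, then $M\to S$ is universally closed [18].

Otherwise we use only Riemann–Roch, duality, semicontinuity, Castelnuovo–Mumford regularity, Quot schemes, openness of ampleness [10, III, 4.7.1], and the lifting of smooth points to sections [10, IV, 17.16.3 and 18.5.17].

Throughout, sheaves are coherent, and sections of $f$ pass through its smooth locus. A sheaf on a curve is *torsion-free* if it has no nonzero subsheaf of finite length, and *simple* if its endomorphisms are scalars.

## 1. Semistable sheaves

**1.1. Preliminaries.** Until Subsect. 1.4, let $C$ be a geometrically reduced projective curve over a field $k$, and assume that its smooth $k$-points are dense. This is automatic if $k$ is separably closed. The components $C_i$ of $C$ are then geometrically integral, so the notions considered here are unaffected by extending $k$. Write $Y^c$ for the union of the components not contained in a subcurve $Y$.

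Let $F$ be a sheaf of length $m_i$ at the generic point of $C_i$, and let $L$ be a line bundle. Riemann–Roch gives
$$\chi(F\otimes L)=\chi(F)+\sum_i m_i\deg_{C_i}L. \tag{1.1}$$

Let $I$ be torsion-free of rank 1. Its torsion-free quotients are the sheaves $I_Y$. Since $H^1$ is right exact, (1.1) shows that
$$H^1(I\otimes L^{-1})=0\quad\Longrightarrow\quad \deg_Y L\le\chi(I_Y)\ \text{ for all } Y. \tag{1.2}$$

The map $I\to I_Y\oplus I_{Y^c}$ is injective, with cokernel of finite length. If $I$ is simple and $Y$ is nontrivial, it cannot be an isomorphism, so
$$\chi(I)<\chi(I_Y)+\chi(I_{Y^c}). \tag{1.3}$$

**1.2. Polarizations.** A *polarization* is a class $q\in\operatorname{Pic}(C)\otimes\mathbb Q$ of integer degree $d$. Write $q(Y):=\deg_Yq$. For torsion-free, rank 1 sheaves with $\chi(I)=d$, define the notions of Subsect. 0.3 using
$$\beta_I(Y):=\chi(I_Y)-q(Y).$$
The bundle $\mathcal E$ corresponds to $q=-[\det\mathcal E]/r$.

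**Lemma 1.** *A nonzero map $\varphi\colon I\to I'$ between $q$-stable sheaves is an isomorphism. In particular, stable sheaves are simple.*

*Proof.* The image of $\varphi$ is isomorphic to $I_Y$ for some $Y\neq\emptyset$. It lies in the kernel of $I'\to I'_{Y^c}$, with finite colength. If $Y\ne C$, then
$$\chi(I_Y)\le d-\chi(I'_{Y^c})<d-q(Y^c)=q(Y),$$
contradicting the stability of $I$. So $\varphi$ is injective, and it is bijective because $\chi(I)=\chi(I')$. Thus $\operatorname{End}(I)\otimes_k\bar k$ is a finite-dimensional division algebra over $\bar k$, hence equal to $\bar k$. ∎

**Lemma 2.** *Suppose that $q(Y)\in\frac1r\mathbb Z$ for all $Y$. Let $H$ be an ample class of degree $a$, let $p$ be a smooth $k$-point, and put*
$$q_p:=q+\tfrac1r\left([p]-\tfrac1aH\right).$$
*Then $p$-quasistability for $q$, semistability for $q_p$, and stability for $q_p$ are equivalent.*

*Proof.* For nontrivial $Y$, the number $q_p(Y)-q(Y)$ lies in $(0,\frac1r)$ if $p\in Y$, and in $(-\frac1r,0)$ otherwise. Since $\chi(I_Y)-q(Y)\in\frac1r\mathbb Z$, the assertion follows. ∎

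**1.3. Twists without cohomology.**

**Lemma 3.** *Let $I$ be torsion-free of rank 1, let $P$ be a dense set of smooth $k$-points of $C$, and fix a chain of subcurves of $C$. There is a divisor $D$ supported in $P$ such that*
$$H^0(I(-D))=H^1(I(-D))=0,$$
*and $\deg_ZD=\chi(I_Z)$ for every $Z$ in the chain.*

*Proof.* Refine the chain and number the components so that it consists of the curves $Z_j=C_1\cup\dots\cup C_j$, for $j\ge 0$. The sheaf
$$G_j:=\ker(I_{Z_j}\to I_{Z_{j-1}})$$
is torsion-free of rank 1 on the integral curve $C_j$.

Twist $G_j$ by a large multiple of a point of $P\cap C_j$, so that $H^1$ vanishes. If the result has a nonzero global section, twist down by a point of $P\cap C_j$ at which that section is nonzero. This lowers $h^0$ by one and keeps $H^1=0$. Repeating, we obtain a divisor $D_j$ supported in $P\cap C_j$ such that $G_j(-D_j)$ has no cohomology. In particular $\deg D_j=\chi(G_j)$.

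Put $D:=\sum_j D_j$. Then $I(-D)$ is an iterated extension of the sheaves $G_j(-D_j)$, so it has no cohomology. Also $\deg_{Z_j}D=\sum_{i\le j}\chi(G_i)=\chi(I_{Z_j})$. ∎

The next statement appears in [6, Cor. 13], with a different proof.

**Lemma 4.** *A simple, torsion-free, rank 1 sheaf $I$ is stable for some polarization.*

*Proof.* For each subcurve $Z$, let $D_Z$ be given by Lemma 3 for the chain $Z\subseteq C$. It has degree $\chi(I)$. Let $Y$ be nontrivial. By (1.2), $\deg_YD_Z\le\chi(I_Y)$ for every $Z$. For $Z=Y^c$ the inequality is strict by (1.3), because $\deg_YD_{Y^c}=\chi(I)-\chi(I_{Y^c})$. So $I$ is stable for the average of the $D_Z$. ∎

**1.4. Families.** Return to $f\colon X\to S$. Working locally, assume that $S$ is Noetherian and that $\mathcal O_X(1)$ is relatively very ample, with class $H$ and constant relative degree $a$. A *polarization* on $X/S$ is a class $q\in\operatorname{Pic}(X)\otimes\mathbb Q$ of constant relative degree $d\in\mathbb Z$. Fix one.

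**Proposition 5.** *Let $\mathcal I$ be a flat family of torsion-free, rank 1 sheaves of Euler characteristic $d$ on $X/S$. The points of $S$ over which its geometric fibres are semistable (resp. stable) form an open set.*

*Proof.* Fix a point $s$ of $S$, with values in a separable closure of its residue field. Put $C:=X_s$ and $I:=\mathcal I_s$. Since étale maps are open, we may replace $S$ by étale neighbourhoods of $s$.

Smooth rational points of $C$ extend to sections over such neighbourhoods. So we may assume that each component $C_i$ of $C$ is met by a chosen section $\sigma_i$. Extending the divisors of Lemma 3 in the same way, we get for each subcurve $Z\subseteq C$ a line bundle $L_Z$ on $X$ with
$$H^1(I\otimes L_Z^{-1})=0,\qquad \deg_ZL_Z=\chi(I_Z).$$
By semicontinuity, we may assume that $H^1(\mathcal I_u\otimes L_Z^{-1})=0$ for every geometric point $u$ of $S$.

For a subcurve $Y\subseteq X_u$, let $Y_0\subseteq C$ be the union of the $C_i$ with $\sigma_i(u)\in Y$. We claim that, for any given line bundle $L$ on $X$, we can shrink $S$ so that
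$$\deg_YL=\deg_{Y_0}L\quad\text{for all $u$ and $Y$}. \tag{1.4}$$
This is clear for $L=\mathcal O_X(\sigma_i)$. Twisting by these bundles, we may assume that $L$ has degree $0$ on every $C_i$. Then the two bundles $L^{\otimes\pm a}(1)$ are ample on $C$, hence on all fibres after shrinking $S$. For $Y\ne\emptyset$ this gives $a\,|\deg_YL|<\deg_YH\le a$. So $\deg_YL=0$, which proves the claim.

Arrange that (1.4) holds for $H$, for a multiple of $q$, and for the finitely many $L_Z$. The case of $H$ shows that $Y_0$ is nontrivial whenever $Y$ is. By (1.2) and (1.4),
$$\beta_{\mathcal I_u}(Y)\ \ge\ \deg_YL_{Y_0}-q(Y)\ =\ \chi(I_{Y_0})-q(Y_0)\ =\ \beta_I(Y_0).$$
So if $I$ is semistable (resp. stable), the same holds for every $\mathcal I_u$. ∎

**Proposition 6.** *There is an integer $N$ such that $H^1(I(N))=0$ for every semistable sheaf $I$ on every geometric fibre $C$ of $f$.*

*Proof.* Choose $N_0$ with $q+N_0H$ relatively ample. Let $g$ bound the arithmetic genera of the fibres, and put $N:=N_0+g$. If $H^1(I(N))\ne0$, duality gives a nonzero map $I(N)\to\omega_C$. Since $\omega_C$ is torsion-free, the image is $I_Y(N)$ for some $Y\ne\emptyset$. Then
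$$g\ \ge\ h^0(\omega_C)\ \ge\ \chi(I_Y(N))\ \ge\ q(Y)+N\deg_YH\ >\ g,$$
which is absurd. ∎

## 2. The valuative criteria

In this section $S=\operatorname{Spec}R$, where $R$ is a strictly Henselian discrete valuation ring with uniformizer $\pi$ and fraction field $K$. Let $s$ and $\eta$ be the closed and generic points. Let $C_1,\dots,C_n$ be the components of $X_s$, with generic points $\xi_1,\dots,\xi_n$. Fix a polarization $q$ on $X/S$, put $q_i:=q(C_i)$, and let $r$ be a common denominator of the $q_i$.

Since $f$ is flat and $X_s$ is reduced, $\mathcal O_{X,\xi_i}$ is a discrete valuation ring with uniformizer $\pi$. Hence $C_i$ lies in the closure of exactly one component $W_i$ of $X_\eta$. The $W_i$ need not be distinct.

The closure of a subcurve $Z\subseteq X_\eta$ is flat over $S$. Away from finitely many points, its special fibre is the reduced union of the $C_i$ with $W_i\subseteq Z$. Therefore
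$$\deg_ZL=\sum_{i:\ W_i\subseteq Z}\deg_{C_i}L\qquad\text{for all } L\in\operatorname{Pic}(X)\otimes\mathbb Q. \tag{2.1}$$
Taking $L$ ample shows that every component of $X_\eta$ is one of the $W_i$.

By Hensel's lemma, each smooth rational point of $X_s$ on $C_i$ lifts to a section. The scheme $X$ is regular at that point, so only one component of $X$ passes through it. Hence the generic point of the section lies on $W_i$. Let $P_i\subset W_i$ be the infinite set of smooth $K$-points obtained in this way. In particular, both fibres satisfy the hypothesis of Subsect. 1.1.

**Proposition 7.** *Let $\mathcal I$ and $\mathcal I'$ be $S$-flat sheaves on $X$ with stable special fibres. If $\mathcal I_\eta\cong\mathcal I'_\eta$, then $\mathcal I\cong\mathcal I'$.*

*Proof.* The $R$-module $M:=\operatorname{Hom}(\mathcal I,\mathcal I')$ is finite and free, and $M\otimes K=\operatorname{Hom}(\mathcal I_\eta,\mathcal I'_\eta)$. Rescale the given isomorphism to an element $\varphi\in M\setminus\pi M$. Then $\varphi_s\ne0$, so $\varphi_s$ is an isomorphism by Lemma 1. By Nakayama's lemma and the properness of $f$, the map $\varphi$ is surjective. It is injective because $\varphi_\eta$ is injective and $\mathcal I$ is flat. ∎

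Call a sheaf $F$ on $X$ *vertical* if it is killed by a power of $\pi$. For such $F$, let $m_i(F)$ be the length of its stalk at $\xi_i$, and put
$$\chi(F):=\operatorname{length}_RH^0(F)-\operatorname{length}_RH^1(F),\qquad \beta(F):=\chi(F)-\sum_i m_i(F)\,q_i .$$
Since $H^2$ vanishes for all sheaves on $X$, both $\chi$ and $\beta$ are additive in short exact sequences. Filtering $F$ by the subsheaves $\pi^jF$, we see that (1.1) holds for vertical sheaves.

**Lemma 8.** *Let $\mathcal I$ be a sheaf on $X$ whose generic fibre $I$ is semistable. Then $\beta$ is bounded below on the vertical quotients of $\mathcal I$.*

*Proof.* Twist all sheaves by $\mathcal O_X(N)$ and replace $q$ by $q+NH$. By (1.1), this affects neither the hypothesis nor the values of $\beta$. So we may assume that all $q_i\ge0$. The $C_i$ have only finitely many orderings, so it suffices to bound $\beta(F)$ for the quotients $F$ whose lengths $m_i:=m_i(F)$ satisfy $m_1\ge\dots\ge m_n$.

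Put $Z_j:=W_1\cup\dots\cup W_j$. Let $P$ be the union of those $P_i$ for which $W_i\notin\{W_1,\dots,W_{i-1}\}$. Then $P$ is dense in $X_\eta$. Moreover, a point of $P$ lies on $Z_j$ if and only if its section meets $C_1\cup\dots\cup C_j$.

Apply Lemma 3 to $I$, the set $P$ and the chain $(Z_j)$. Extend the resulting divisor $D$ to a combination of sections $\mathcal D$ on $X$, and put $e_i:=\deg_{C_i}\mathcal D$. For each $j$,
$$e_1+\dots+e_j=\deg_{Z_j}D=\chi(I_{Z_j})\ \ge\ q(Z_j)\ \ge\ q_1+\dots+q_j .$$
The first inequality is semistability. The second follows from (2.1), since all $q_i\ge0$. With $m_{n+1}:=0$, summation by parts gives
$$\sum_i m_i(e_i-q_i)=\sum_j(m_j-m_{j+1})\sum_{i\le j}(e_i-q_i)\ \ge\ 0 .$$
Since $H^1(\mathcal I(-\mathcal D))$ surjects onto $H^1(F(-\mathcal D))$, we conclude that
$$\beta(F)\ \ge\ \chi(F)-\sum_i m_ie_i\ =\ \chi(F(-\mathcal D))\ \ge\ -\operatorname{length}_RH^1(\mathcal I(-\mathcal D)).$$
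The last module does not depend on $F$. It has finite length, because it is finitely generated and its tensor product with $K$ is $H^1(I(-D))=0$. ∎

**Theorem 9.** *Let $I$ be a semistable sheaf on $X_\eta$.*

1. *There is an $S$-flat sheaf $\mathcal I$ on $X$ with $\mathcal I_\eta\cong I$ such that $\mathcal I_s$ is torsion-free, of rank 1 and semistable.*
2. *If $I$ is simple, then $\mathcal I_s$ can be taken to be simple as well.*

*Proof.* (1) Extend $I$ to a sheaf on $X$ and divide by its $\pi$-power torsion. This gives a flat extension $\mathcal I_0$. The values of $\beta$ lie in $\frac1r\mathbb Z$. So, by Lemma 8, there is a vertical quotient $\mathcal I_0/\mathcal I$ with the least possible $\beta$.

The subsheaf $\mathcal I$ is again a flat extension of $I$. Hence $\chi(\mathcal I_s)=d$, and $\mathcal I$ is free of rank 1 at each $\xi_i$. Thus $\mathcal I_s$ has rank 1 and $\beta(\mathcal I_s)=0$.

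Any quotient $F$ of $\mathcal I_s$ has the form $\mathcal I/\mathcal I'$, with $\mathcal I_0/\mathcal I'$ vertical. By minimality,
$$\beta(F)=\beta(\mathcal I_0/\mathcal I')-\beta(\mathcal I_0/\mathcal I)\ \ge\ 0 .$$
If $T\subseteq\mathcal I_s$ has finite length, then $\beta(\mathcal I_s/T)=-\operatorname{length}T$, so $T=0$. Thus $\mathcal I_s$ is torsion-free. Taking $F=(\mathcal I_s)_Y$ shows that it is semistable.

(2) Let $A:=\{x\in\mathbb Q^n:\sum x_i=d\}$, with the Euclidean topology. Each $x\in A$ is the vector of degrees on $C_1,\dots,C_n$ of a polarization on $X/S$, namely a rational combination of sections. By (2.1), stability and semistability on both fibres depend only on this vector. So we regard polarizations as points of $A$.

The set $U$ of those $x\in A$ for which $I$ is $x$-stable is open. It is non-empty by Lemma 4 and (2.1). If $x\in U$, then $tx+(1-t)q\in U$ for all rational $t\in(0,1]$, because $I$ is $q$-semistable. Hence $U$ meets every neighbourhood of $q$. Avoiding a locally finite family of hyperplanes, we can choose $x\in U$ such that
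$$|x(Y)-q(Y)|<1/r\quad\text{and}\quad x(Y)\notin\mathbb Z$$
for every nontrivial subcurve $Y\subset X_s$.

Apply (1) with the polarization $x$. Since $x(Y)\notin\mathbb Z$, the resulting sheaf $\mathcal I_s$ is $x$-stable, hence simple by Lemma 1. Finally, each number $\chi((\mathcal I_s)_Y)-q(Y)$ lies in $\frac1r\mathbb Z$ and exceeds $-1/r$. So $\mathcal I_s$ is $q$-semistable. ∎

## 3. The fine moduli spaces

Let $X/S$ be as in Subsect. 1.4. For a polarization $q$, denote by $J^{ss}_q$ and $J^s_q$ the semistable and stable loci in $J$.

**Proposition 10.** *The loci $J^{ss}_q$ and $J^s_q$ are open in $J$ and of finite type over $S$. The first is universally closed over $S$, and the second is separated over $S$.*

*Proof.* The space $J$ has an étale cover by Noetherian schemes over which the tautological family exists. Proposition 5, applied to these families, gives openness.

Take $N$ as in Proposition 6. Every semistable sheaf on a geometric fibre is $(N+1)$-regular. So it is a quotient of $\mathcal O(-N-1)^{\oplus h}$, where $h=d+(N+1)a$, and its Hilbert polynomial is $d+at$. The Quot scheme of such quotients is of finite type over $S$. By (a) and Proposition 5, the simple, torsion-free, rank 1, semistable quotients form an open subscheme of it. This subscheme is Noetherian and maps onto $J^{ss}_q$. Hence $J^{ss}_q$ is of finite type, and so is its open subspace $J^s_q$.

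We now apply (b). Let $R$ be a discrete valuation ring over $S$, with fraction field $K$. A $K$-point of $J^{ss}_q$ is represented by a sheaf over a finite separable extension of $K$. Choose a discrete valuation ring of that extension dominating $R$, and let $R'$ be its strict Henselization. Theorem 9 extends the point over $R'$. So $J^{ss}_q$ is universally closed.

Likewise, consider two $R$-points of $J^s_q$ that agree over $K$. Over a suitable strictly Henselian discrete valuation ring $R'$ dominating $R$, they are represented by flat families with isomorphic generic fibres. They agree over $R'$ by Proposition 7, and hence over $R$ by faithful flatness. So $J^s_q$ is separated. ∎

*Proof of Theorem A.* All the assertions are étale local on $S$, so we may work under the assumptions of Subsect. 1.4. Put $q:=-[\det\mathcal E]/r$. Proposition 10 gives the assertions about $J^{ss}_{\mathcal E}=J^{ss}_q$ and $J^{s}_{\mathcal E}=J^s_q$.

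Given a section $\sigma$, put $q_\sigma:=q+\frac1r\left([\sigma]-\frac1aH\right)$. By Lemma 2,
$$J^\sigma_{\mathcal E}=J^{ss}_{q_\sigma}=J^{s}_{q_\sigma}.$$
By Proposition 10, this locus is open, of finite type, universally closed and separated. So it is proper over $S$.

It remains to treat $J^{qs}_{\mathcal E}$. Over an étale neighbourhood of a given point of $S$, choose sections $\sigma_1,\dots,\sigma_n$ that together meet every component of the geometric fibre at that point. Then $\mathcal O_X(\sum\sigma_i)$ is ample on that fibre, hence on all fibres after shrinking. So the sections meet every component of every geometric fibre. Since $p$-quasistability depends only on the component containing $p$,
$$J^{qs}_{\mathcal E}=J^{\sigma_1}_{\mathcal E}\cup\dots\cup J^{\sigma_n}_{\mathcal E}.$$
A finite union of open subspaces that are proper over $S$ is open, of finite type and universally closed. ∎
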